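\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\db}{\bar\partial}
\newcommand{\dn}{d^{\nabla}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Gap theorems for obstruction flat domains]{Gap theorems for strictly pseudoconvex domains in $\C^2$\\ with obstruction flat boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded strictly pseudoconvex domain has obstruction flat boundary when its Cheng--Yau solution of Fefferman's equation is smooth up to the boundary. Curry and Ebenfelt proved that the unit ball in $\C^2$ is rigid among such domains. We show that every domain in $\C^2$ with spherical boundary, whatever its topology, has a $C^2$ neighborhood in which all obstruction flat boundaries are spherical. We also prove a biholomorphically invariant gap theorem: a simply connected domain with obstruction flat boundary is biholomorphic to the ball once the holomorphic sectional curvature of its Cheng--Yau metric is within a universal distance of the constant value. Gap theorems for the squeezing function and, on convex domains, for the Burns--Epstein invariant follow.
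\end{abstract}
\subjclass[2020]{Primary 32V15, 32T15; Secondary 32Q20, 32W20}
\maketitle

\section{Introduction}

Let $\Omega\subset\C^2$ be a bounded strictly pseudoconvex domain with $C^\infty$ boundary; the word \emph{domain} will have this meaning below. Cheng and Yau \cite{CY} showed that Fefferman's problem \cite{Fe}
\begin{equation}\label{eq:MA}
\cJ(u):=\det\begin{pmatrix}u&u_{\bar k}\\ u_j&u_{j\bar k}\end{pmatrix}=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
has a unique positive solution for which $g_{j\bar k}=-(\log u)_{j\bar k}$ is a complete K\"ahler metric. This \emph{Cheng--Yau metric} is Einstein, and we normalize it so that the unit ball $\B$ has holomorphic sectional curvature $-4$. The boundary expansion of $u$, due to Lee and Melrose \cite{LM}, generally contains logarithms. By Graham \cite{Gr1,Gr2}, $u\in C^\infty(\overline\Omega)$ if and only if a local CR invariant of $\partial\Omega$, the obstruction density, vanishes. This invariant is also a constant multiple of the boundary value of the logarithmic coefficient of the Bergman kernel. When it vanishes we call $\Omega$ \emph{obstruction flat}. We call $\Omega$ \emph{spherical} if $\partial\Omega$ is locally CR equivalent to $\partial\B$. Spherical domains are obstruction flat, and they need not be simply connected \cite{BS}.

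A strong form of Ramadanov's conjecture predicts that an obstruction flat domain diffeomorphic to $\B$ is biholomorphic to $\B$. Curry and Ebenfelt \cite[Theorem 1.1]{CE1} proved this for the members of any smooth family of obstruction flat domains that starts at $\B$. Their proof uses the theorem of Ch\^eng and Lee \cite{CL} that the sphere is a strict local minimum of the Burns--Epstein invariant. Obstruction flatness is also known to imply sphericity in the presence of an infinitesimal symmetry \cite{Eb,CE1}, and in the presence of a holomorphic vector field that is approximately tangent to the boundary \cite{CE2}. The latter result covers a $C^1$ neighborhood of $\B$. Small abstract deformations of the CR $3$-sphere are treated in \cite{CE3}, and real ellipsoids in \cite{GKLS}.

Our first result replaces the ball by an arbitrary spherical domain, and the smooth family by a whole neighborhood. We use the $C^2$ topology on defining functions.

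\begin{theorem}\label{thm:isolated}
Every spherical domain $\Omega_0\subset\C^2$ has a $C^2$ neighborhood in which all obstruction flat domains are spherical. Moreover, the spherical domains form an open and closed subset of the space of obstruction flat domains. In particular, if one member of a $C^2$-continuous family $\Omega_t$, $t\in[0,1]$, of obstruction flat domains is spherical, then all members are.
\end{theorem}

A simply connected spherical domain is biholomorphic to $\B$, so this contains \cite[Theorem 1.1]{CE1}. For $\Omega_0=\B$ the neighborhood found in \cite{CE2} is larger than ours. The point of Theorem \ref{thm:isolated} is that nothing is assumed about the holomorphic vector fields or the topology of $\Omega_0$, or about the deformation space of its spherical structure, which is allowed to be singular.

In the simply connected case we can dispense with a reference domain altogether.

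\begin{theorem}\label{thm:pinching}
There is a universal constant $\epsilon_0>0$ with the following property. If $\Omega\subset\C^2$ is simply connected and obstruction flat, and the holomorphic sectional curvature of its Cheng--Yau metric lies in $[-4-\epsilon_0,-4+\epsilon_0]$, then $\Omega$ is biholomorphic to $\B$.
\end{theorem}

The pinching hypothesis is biholomorphically invariant. It is uniform over all domains, and includes no bound on the geometry of the boundary or on the rate at which the curvature tends to $-4$ there.

To state two consequences, recall that the \emph{squeezing function} $s_\Omega(x)$ is the supremum of all $s$ for which some injective holomorphic map $f:\Omega\to\B$ satisfies $f(x)=0$ and $f(\Omega)\supset s\B$. Let $\mu$ be the Burns--Epstein invariant. One has $\mu(\partial\B)=-1$, and $\mu(\partial\Omega)+\chi(\Omega)\geq0$ for every domain \cite{BE}.

\begin{corollary}\label{cor:gap}
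There are constants $\epsilon_1,\epsilon_2>0$, and $\epsilon(s)>0$ for $0<s<1$, such that a simply connected obstruction flat domain $\Omega\subset\C^2$ is biholomorphic to $\B$ in each of the following cases:
\begin{enumerate}
\item[(a)] $s_\Omega\geq1-\epsilon_1$;
\item[(b)] $s_\Omega\geq s$ and $\mu(\partial\Omega)+\chi(\Omega)<\epsilon(s)$;
\item[(c)] $\Omega$ is convex and $\mu(\partial\Omega)<-1+\epsilon_2$.
\end{enumerate}
\end{corollary}

\begin{remark}
Obstruction flat domains are the critical points of $\mu$ under deformations in $\C^2$; see \cite[Section 5]{CE1}. Since $\mu+\chi$ is a nonnegative functional whose zeros are the spherical domains \cite{BE}, rigidity along \emph{smooth} families starting at a spherical domain follows by differentiating. This does not prevent other critical points from accumulating at the zero set, which is what Theorem \ref{thm:isolated} excludes.

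We do not decide the conjecture itself, even for convex domains, and we do not know whether the bound $s_\Omega\geq s$ can be omitted from (b). All the constants above are obtained by compactness and are not explicit.
\end{remark}

The proofs take place in the interior of $\Omega$. In Section \ref{sec:ambient} we add to the curvature $F$ of Fefferman's ambient connection a holomorphic $2$-form and its adjoint, obtaining a covariantly closed $2$-form $\omega$ whose pullback to $\partial\Omega$ vanishes. This is a global counterpart of the observation in \cite[Section 7]{CE1} that the obstruction is a divergence of the tractor curvature. Section \ref{sec:stability} shows that $F$ is uniformly small on domains that are $C^2$ close to a spherical one. The main estimate is in Section \ref{sec:radial}. It says that the boundary condition provides $\omega$ with a decaying primitive, up to a quadratic error and with constants that do not depend on the regularity of the boundary. The grading used there is the one that underlies Bernstein--Gelfand--Gelfand sequences \cite{CSS}, though no result of that theory is needed. Section \ref{sec:vanishing} contains Liouville type statements and a consequence of the curve selection lemma. These are combined in Section \ref{sec:proofs} by a weighted blow-up argument.

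\section{The ambient connection}\label{sec:ambient}

In this section $\Omega$ is obstruction flat and $M=\partial\Omega$. Thus $u\in C^\infty(\overline\Omega)$, and $du\neq0$ on $M$ by \eqref{eq:MA}. We identify real tangent vectors with their $(1,0)$ parts and write $\langle X,Y\rangle=g_{j\bar k}X^j\overline{Y^k}$ and $g=\operatorname{Re}\langle\cdot,\cdot\rangle$. The K\"ahler form is $\varpi=g(J\cdot,\cdot)$. We have $\det(g_{j\bar k})=u^{-3}$ and
\begin{equation}\label{eq:compare}
C^{-1}u^{-1}|X|^2_{\rm euc}\leq|X|^2\leq Cu^{-2}|X|^2_{\rm euc}.
\end{equation}

\subsection{The connection and its curvature}
The following construction goes back to \cite{Fe,BE}. Let $E=\overline\Omega\times\C^3$ have the holomorphic frame $e_0,e_1,e_2$ and the Hermitian form $h(e_a,e_b)=-u_{a\bar b}$, where $u_{0\bar0}=u$, $u_{j\bar0}=u_j$ and $u_{0\bar k}=u_{\bar k}$. By \eqref{eq:MA}, $h$ is nondegenerate on all of $\overline\Omega$, of signature $(2,1)$. Its Chern connection $\nabla$ and the curvature $F$ of $\nabla$ are therefore smooth up to $M$. From the definition, $\nabla e_0=e_j\,dz^j$ and $\nabla_je_k=\nabla_ke_j$, so $Fe_0=0$.

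Over $\Omega$ the line $L=\C e_0$ is negative, and $e_0\otimes\partial_j\mapsto e_j-(u_j/u)e_0$ identifies $L\otimes T\Omega$ with $L^\perp$. We measure lengths in $E$ with the positive metric obtained from $h$ by reversing its sign on $L$; the identification is then an isometry. Let $D$ denote the Levi-Civita connection, coupled to the Chern connection of $L$. Then $\nabla=D+\vartheta$, where
\begin{equation}\label{eq:solder}
\vartheta(X)\ell=\ell\otimes X,\qquad\vartheta(X)(\ell\otimes Y)=\langle Y,X\rangle\ell\qquad(\ell\in L).
\end{equation}
Hence $F$ acts on $L^\perp$ as the Riemann curvature of $g$ minus a universal algebraic expression in $g$. On $\B$ the frame $e_0-z^je_j,e_1,e_2$ is parallel, so this expression is the curvature tensor of constant holomorphic sectional curvature $-4$.

Say that an $\End E$-valued $2$-form is \emph{of Bochner type} if it annihilates $L$ and acts on $L^\perp$ by a trace-free tensor with the symmetries of a K\"ahler curvature tensor. Since $g$ is Einstein, $F$ is of Bochner type. Such forms are primitive of type $(1,1)$, hence anti-self-dual, and for two of them
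\begin{equation}\label{eq:pairing}
\tr(G\wedge G')=c_0\langle G,G'\rangle\,dV
\end{equation}
with a constant $c_0\neq0$.

Near a point of $M$ choose smooth $(1,0)$ vector fields $Z_1,Z_2$, with dual coframe $\theta^1$, $\theta^2=\partial u$, such that
\[
\partial\db u=-\lambda\,\theta^1\wedge\theta^{\bar1}+\kappa\,\theta^2\wedge\theta^{\bar2},\qquad\lambda>0 .
\]
They are orthogonal, with $|Z_1|^2=\lambda/u$ and $|Z_2|^2=(1-\kappa u)/u^2$. Write $|G|_{\rm euc}$ for the size of the coefficients of $G$ with respect to the coordinates and the frame $e_a$.

\begin{lemma}\label{lem:algebra}
If $G$ is of Bochner type, then $|G|\leq Cu^2|G|_{\rm euc}$. In the orthonormal frame $Z_a/|Z_a|$, each component $G_{a\bar bc\bar d}$ that has both an index $1$ and an index $\bar1$ is bounded by $Cu^{5/2}|G|_{\rm euc}$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{eq:components}
\langle G(Z_a,\bar Z_b)Z_c,Z_d\rangle=u^{-1}h\big(G(Z_a,\bar Z_b)Z_c^le_l,Z_d^me_m\big).
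\end{equation}
So an orthonormal component with $n$ indices equal to $2$ or $\bar2$ is bounded by $Cu^{1+n/2}|G|_{\rm euc}$. Since $G$ is trace-free, replacing a pair $1,\bar1$ by $2,\bar2$ only changes the sign of a component. If there is such a pair, one or two replacements give $n\geq3$. If there is none, then $n\geq2$.
\end{proof}

\subsection{The boundary condition}
A star denotes the adjoint with respect to $h$, combined with conjugation of forms. Thus $F^*=-F$.

\begin{proposition}\label{prop:omega}
There is a holomorphic section $\Phi$ of $\Lambda^{2,0}\otimes\Hom(E/L,L)$, smooth on $\overline\Omega$, such that the pullback to $M$ of
\[
\omega=F-\Phi+\Phi^*
\]
vanishes. One has $\dn F=\dn\Phi=\dn\omega=0$, $\ \omega\wedge\varpi=0$, $\ |\omega|^2=|F|^2+2|\Phi|^2$, and $|\omega|\leq Cu^2$.
\end{proposition}
\begin{proof}
Write $F=F_{a\bar b}\,\theta^a\wedge\theta^{\bar b}$ and put $\Psi=-F_{1\bar2}\,\theta^1\wedge\partial u$. Primitivity gives $F_{1\bar1}=-\lambda uF_{2\bar2}/(1-\kappa u)$. Since $\db u=-\partial u$ on $TM$, the pullback of $F$ to $M$ is that of $\Psi-\Psi^*$. In particular $\Psi$ is well defined along $M$. Now apply $\db$ to
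\[
F\wedge\partial u=F_{1\bar1}\,\theta^1\wedge\theta^{\bar1}\wedge\partial u+\Psi\wedge\db u,
\]
using the Bianchi identity $\db F=0$. At points of $M$, the left side and the first term on the right both give $\lambda F_{2\bar2}\,\theta^1\wedge\theta^{\bar1}\wedge\theta^2\wedge\theta^{\bar2}$. Hence $\db\Psi\wedge\db u=0$ on $M$, which says that the coefficients of $\Psi$ are CR functions.

Clearly $\Psi e_0=0$, and the image of $\Psi$ is orthogonal to $e_0$. By Lemma \ref{lem:algebra} and \eqref{eq:components} with $(a,b,d)=(1,2,1)$, on $M$ the image is also orthogonal to $Z_1^me_m$. These two vectors span $L^\perp$ on $M$, so the image lies in $L$. As $M$ is connected, the Hartogs--Bochner theorem extends $\Psi$ to a form $\Phi$ with
\[
\Phi e_0=0,\qquad\Phi e_j=\alpha_j\,e_0\,dz^1\wedge dz^2,\qquad\alpha_j\in\mathcal O(\Omega)\cap C^\infty(\overline\Omega).
\]
A holomorphic form of top degree is covariantly closed, and then so is its adjoint. Finally
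\begin{equation}\label{eq:Phinorm}
|\Phi|=\mathrm{const}\cdot u^{3/2}|\alpha_j\,dz^j|,
\end{equation}
which is $O(u^2)$ by \eqref{eq:compare}. The remaining assertions follow from Lemma \ref{lem:algebra} and considerations of type.
\end{proof}

\subsection{Spherical domains}
\begin{lemma}\label{lem:spherical}
An obstruction flat domain is spherical if and only if $F=0$. In that case $\{u\geq t\}$ has strictly convex boundary with respect to $g$ for all small $t>0$.
\end{lemma}
\begin{proof}
A spherical domain is covered by the ball, by Nemirovski and Shafikov \cite[I, Theorem A.2; II, Corollary 3.2]{NS}. Then $F=0$ by uniqueness of the Cheng--Yau metric.

Conversely, suppose $F=0$. Near a point of $M$, expand $e_0$ in a parallel orthonormal frame. This gives $u=|f^0|^2-|f^1|^2-|f^2|^2$, where the $f^a$ are holomorphic and smooth up to $M$. Since $\nabla e_0=e_j\,dz^j$, the map $f=(f^1/f^0,f^2/f^0)$ is a diffeomorphism onto a relatively open subset of $\overline\B$. It is an isometry in the interior and takes $M$ into $\partial\B$. So $\Omega$ is spherical. In this chart, $-\frac12\log u$ differs from $-\frac12\log(1-|f|^2)$ by a function that is smooth up to the boundary. The gradient and Hessian of such a function have norm $O(u^{1/2})$ in the metric of $\B$. Large geodesic spheres of $\B$ have principal curvatures at least $1$, and the last assertion follows.
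\end{proof}

\section{Stability of the Cheng--Yau metric}\label{sec:stability}

We use the following special case of Savin's small perturbation theorem \cite{Sa}, combined with Schauder estimates.

\begin{theorem}[\cite{Sa}]\label{thm:savin}
Let $v_i$ and $v$ be smooth strictly plurisubharmonic solutions of $\det(v_{j\bar k})=e^{3v}$ on an open set. If $v_i\to v$ locally uniformly, then $v_i\to v$ in $C^\infty_{\rm loc}$.
\end{theorem}

\begin{lemma}\label{lem:stability}
Let $\Omega_i\to\Omega$ in $C^2$, all of these domains being obstruction flat. Then $u_i\to u$ in $C^\infty_{\rm loc}(\Omega)$. If $\Omega$ is spherical, then $\sup_{\Omega_i}|F_i|\to0$.
\end{lemma}
\begin{proof}
Extend $u$ to a smooth defining function, and choose smooth defining functions $\rho_i$ of $\Omega_i$ that converge to it in $C^2$. Then $\cJ(\rho_i)\to1$ uniformly on $\overline{\Omega_i}$. For large $i$ the matrix in \eqref{eq:MA} has the same signature for $\rho_i$ as for $u$, so $-\log\rho_i$ is strictly plurisubharmonic. On $\partial\Omega_i$ we have $(\rho_i/u_i)^3=\cJ(\rho_i)$. Comparing the complex Hessians of $-\log u_i$ and $-\log\rho_i$ at an interior extremum of $\rho_i/u_i$, we conclude that
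\[
\min\cJ(\rho_i)\leq(\rho_i/u_i)^3\leq\max\cJ(\rho_i).
\]
Thus $u_i/\rho_i\to1$ uniformly, and Theorem \ref{thm:savin} gives the first assertion.

It remains to show that $|F_i(x_i)|\to0$ whenever $x_i\in\Omega_i$ tends to $\partial\Omega$. We use the usual scaling. Take unitary coordinates $(z,w)$ at the boundary point nearest to $x_i$, with $w$ normal. Remove the term $\operatorname{Re}(az^2)$ from $\rho_i$ by a shear, and dilate $z$ and $w$ with weights $1$ and $2$. This gives automorphisms $f_i$ of $\C^2$ with constant Jacobian, with $f_i(0,1)=x_i$, and constants $c_i>0$. Since the second derivatives of the $\rho_i$ are equicontinuous,
\[
c_i\,\rho_i\circ f_i\to2\operatorname{Re}w-|z|^2\quad\text{in }C^2_{\rm loc}.
\]
The limit solves $\cJ=1$, so $c_i^3|\det f_i'|^2\to1$. The Cheng--Yau solution of $f_i^{-1}(\Omega_i)$ is $|\det f_i'|^{-2/3}u_i\circ f_i$. It therefore converges to $2\operatorname{Re}w-|z|^2$ near $(0,1)$, uniformly and hence smoothly. The limit metric is that of the ball.
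\end{proof}

\section{Estimates along normal geodesics}\label{sec:radial}

\subsection{Admissible sequences}
We call a sequence $(\Omega_i,K_i)$ \emph{admissible} if the $\Omega_i$ are obstruction flat domains, $\sup|F_i|\to0$, and one of the following holds.
\begin{enumerate}
\item[(A)] Each $\Omega_i$ is simply connected, and $K_i$ is a point of $\Omega_i$.
\item[(B)] $K_i=K$ is a fixed compact set with smooth boundary, which is a deformation retract of each $\Omega_i$. Near $K$ the $g_i$ converge smoothly to a metric for which $\partial K$ is strictly convex.
\end{enumerate}
Both of our theorems will follow from:

\begin{theorem}\label{thm:main}
In an admissible sequence, $F_i=0$ for all large $i$.
\end{theorem}

Fix an admissible sequence and drop the index $i$. \emph{From now on constants are independent of $i$, unless we say otherwise.} We may assume that the sectional curvature lies in $[-5,-\frac12]$. By the Einstein equation all covariant derivatives of the curvature are bounded. The preimage of $K$ in the universal cover is connected and locally convex, hence convex. Let $r$ be the distance to $K$, and on $\{r>0\}$ let $\nu$ be its gradient and $H=D\nu$. Comparison geometry gives the following facts.
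\begin{itemize}
\item The function $r$ is smooth on $\{r>0\}$, and this set is a product under the flow of $\nu$. On $\nu^\perp$ one has $H\geq c>0$.
\item The injectivity radius is bounded below, and tends to infinity with $r$ uniformly in $i$. This is because the backward flow of $\nu$ contracts exponentially. Also $\operatorname{Vol}\{r\leq T\}\leq Ce^{7T}$.
\item $|D^kr|\leq C_k$ on $\{r\geq\frac12\}$, for $k\geq1$. For $k=2$ this is the Riccati comparison. For $k\geq3$, differentiating $|dr|^2=1$ expresses the components with a $\nu$ slot by lower derivatives. For the other components it gives a transport equation along $\nu$ that is damped by $H\geq c$, with a source that is bounded by induction.
\end{itemize}
The equation $\dn F=0$ for an anti-self-dual form has injective symbol, and $\Phi$ is holomorphic. Therefore
\begin{equation}\label{eq:elliptic}
|D^kF(x)|\leq C_k\|F\|_{L^2(B(x,1/4))},\qquad|D^k\Phi(x)|\leq C_k\|\Phi\|_{L^2(B(x,1/4))}.
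\end{equation}

\subsection{Parallel frames}\label{sec:frames}
Let $r(x)\geq2$, and let $U$ be a coordinate ball of fixed small radius about $x$ in the level set of $r$. Transporting the coordinates $y$ of $U$ by the flow of $\nu$, we get coordinates $(y,s)\in U\times[-\frac12,\infty)$, where $s=r-r(x)$. Choose a unit section $\ell$ of $L$ and a unit vector field $X$ orthogonal to $\nu$ and $J\nu$. We take both to be $D$-parallel along $\nu$, and all these choices to have uniformly bounded derivatives at $s=0$. By \eqref{eq:solder} the sections
\[
f_{\pm1}=\frac{e^{\mp s}}{\sqrt2}(\ell\pm\ell\otimes\nu),\qquad f_0=\ell\otimes X
\]
are $\nabla$-parallel along $\nu$. Their nonzero products are $h(f_1,f_{-1})=-1$ and $h(f_0,f_0)=1$. The vector
\begin{equation}\label{eq:w}
w=f_1+e^{-2s}f_{-1}
\end{equation}
spans $L$.

\begin{lemma}\label{lem:rough}
With constants that may depend on $i$ and $x$, the frame $f_k$ is bounded and has bounded inverse relative to the frame $e_a$, and $u$ is comparable to $e^{-2r}$. In particular $|\omega|=O(e^{-4r})$ on each $\Omega_i$.
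\end{lemma}
\begin{proof}
By \eqref{eq:compare} we have $r\leq C(1+|\log u|)$, and $\nu$ has Euclidean length $O(u^{1/2})$. So the flow lines of $\nu$ starting on $U$ have bounded Euclidean length. Since $\nabla$ is smooth on $\overline\Omega$, the first assertion follows. Hence $e_0=\varphi w$ with $|\varphi|$ bounded above and below, and $u=-h(e_0,e_0)=2|\varphi|^2e^{-2s}$.
\end{proof}

We write endomorphisms of $E$ as matrices in the frame $f_k$. Such a matrix $Y$ is a sum of components $Y_j$, $-2\leq j\leq2$, where $Y_j$ maps $f_k$ to a multiple of $f_{k+j}$. Grades add under products. The entries of $Y_j$ are bounded by $e^{js}|Y|$.

The connection matrix $A=\sum A_j$ has no $ds$ component. We regard it as an $s$-dependent $1$-form on $U$, and then $\partial_sA=\iota_\nu F$. We single out four of its entries, the first two from $A_{-2},A_{-1}$ and the others from $A_2,A_1$:
\[
2i\theta=h(\nabla f_1,f_1),\quad\sqrt2\,\tau=h(\nabla f_1,f_0),\quad2i\theta'=h(\nabla f_{-1},f_{-1}),\quad\sqrt2\,\tau'=h(\nabla f_{-1},f_0).
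\]
The forms $\theta,\theta'$ are real. Write a vector tangent to a level set of $r$ as $v=\eta(v)J\nu+\zeta(v)X$, with $\eta$ real and $\zeta$ complex. Then $i\eta=h(\nabla\ell,\ell\otimes\nu)$ and $\zeta=h(\nabla\ell,f_0)$, which gives
\begin{equation}\label{eq:coframe}
\eta=e^{2s}\theta-e^{-2s}\theta',\qquad\zeta=e^s\tau+e^{-s}\tau',\qquad\varpi=ds\wedge\eta+\tfrac i2\,\zeta\wedge\bar\zeta .
\end{equation}
Let $P$ be the operator on $\nu^\perp$ that equals $2$ on $J\nu$ and $1$ on $X$ and $JX$. At $s=0$, formula \eqref{eq:solder} gives
\[
\theta(v)=\tfrac14\,g\big((H+P)v,J\nu\big),\qquad\tau(v)=\tfrac12\langle(H+P)v,X\rangle .
\]
Since $H+P\geq1$, the forms $\theta,\operatorname{Re}\tau,\operatorname{Im}\tau$ are a uniformly nondegenerate coframe at $s=0$.

Finally, write
\[
\omega=ds\wedge p+q,
\]
where $p$ and $q$ are matrices of $s$-dependent forms on $U$. With $d$ the differential of $U$, the equation $\dn\omega=0$ gives
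\begin{equation}\label{eq:closed}
\partial_sq=dp+[A\wedge p].
\end{equation}

\subsection{A decaying primitive}
For the rest of the paper
\[
\delta=15/4 .
\]
For forms on $U$ and $k\geq0$, let $\|\cdot\|_k$ be the $C^k$ norm in the coordinates $y$. Let $\|\cdot\|_{-k}$ be the norm dual to $\|\cdot\|_k$ on compactly supported test forms. We write $O_k(a)$ for a form with $\|\cdot\|_k\leq Ca$. For forms on $\Omega$, $\|\cdot\|_{1,x}$ denotes the covariant $C^1$ norm on $B(x,1)$.

\begin{proposition}\label{prop:key}
There is a constant $m_0>0$ with the following property. Suppose that $R\geq2$, that $m\leq m_0$, and that
\begin{equation}\label{eq:hyp}
|\omega|\leq me^{-\delta(r-R)}\quad\text{on }\{r\geq R-1\}.
\end{equation}
\begin{enumerate}
\item[(i)] In the coordinates based at any point $x$ with $r(x)=R$, one has $q=O_{-2}(me^{-s/2})$.
\item[(ii)] Put $m_x=me^{-\delta(r(x)-R)}$. Every smooth $\End E$-valued $2$-form $\xi$ with compact support in $\{r\geq R\}$ satisfies
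\[
\Big|\int\tr(\omega\wedge\xi)\Big|\leq C\int_\Omega\big(m_x\|\dn\xi\|_{1,x}+m_x^2\|\xi\|_{1,x}\big)\,dV(x).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the coordinates based at a point with $r(x)=R$. The range $-\frac12\leq s\leq0$ affects only the constants.

\smallskip\noindent\emph{Step 1: the connection.} We have
\begin{equation}\label{eq:dA}
\partial_sA_j=\eta\,F_j(\nu,J\nu)+\operatorname{Re}\zeta\;F_j(\nu,X)+\operatorname{Im}\zeta\;F_j(\nu,JX),
\end{equation}
and the three coefficient matrices are $O_0(me^{(j-\delta)s})$. Put $N_0=\sum_je^{-(j+2)s}\|A_j\|_0$. By \eqref{eq:coframe}, $\eta$ and $\zeta$ are $O_0(e^{2s}N_0)$. Hence $N_0'\leq Cme^{-\delta s}N_0$, and $N_0$ is bounded. It follows that
\begin{equation}\label{eq:A0}
\partial_sA_j=O_0(me^{(j+2-\delta)s}),\qquad A_j=O_0(1)\ \ (j\leq1),\qquad A_2=O_0(e^{(4-\delta)s}),
\end{equation}
and that $\eta=O_0(e^{2s})$ and $\zeta=O_0(e^s)$.

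Thus the coordinate fields $\partial_y$ have length $O(e^{2s})$. The covariant derivatives of the orthonormal frame $e^{ks}f_k$ along them are $O(e^{2s})$ as well, and hence so are those of $\ell$, $\nu$ and $X$. By \eqref{eq:elliptic}, the coefficient matrices in \eqref{eq:dA} are therefore $O_1(me^{(j+2-\delta)s})$. For $N_1=\sum_je^{-(j+4)s}\|A_j\|_1$ we get $N_1'\leq Cme^{-\delta s}(1+N_1)$. So $N_1$ is bounded and
\begin{equation}\label{eq:A1}
\partial_sA_j=O_1(me^{(j+4-\delta)s}).
\end{equation}
In particular $\theta$ and $\tau$ differ from their values at $s=0$ by $O_1(m)$. Put $\sigma=i\tau\wedge\bar\tau$, and choose $m_0$ so small that $\theta\wedge\sigma$ is bounded away from zero for all $s$.

We have $\nabla f_1=af_1+\sqrt2\,\tau f_0-2i\theta f_{-1}$, where $a$ is an entry of $A_0$. Differentiating the definition of $\theta$ gives $2i\,d\theta=h(Ff_1,f_1)-h(\nabla f_1\wedge\nabla f_1)$, and so
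\begin{equation}\label{eq:dtheta}
d\theta=\sigma+\theta\wedge O_0(1)+O_0(e^{(2-\delta)s}).
\end{equation}

\smallskip\noindent\emph{Step 2: weak decay of $p$.} Expanding $p$ and $q$ in terms of $\eta,\zeta,\bar\zeta$, and using $\theta\wedge\eta=O_0(1)$, we find
\begin{equation}\label{eq:pq}
p_j=O_0(me^{(j+2-\delta)s}),\qquad\theta\wedge p_2=O_0(me^{(3-\delta)s}),\qquad q_j=O_0(me^{(j+3-\delta)s}).
\end{equation}
The only part of $p$ for which this gives no decay is the $\theta$ component of $p_2$. To control it, let $\Theta=\theta\wedge q_2$, and write $\equiv$ for equality up to $O_0(me^{(3-\delta)s})$. The grade $2$ part of \eqref{eq:closed} gives
\[
\partial_s\Theta=\partial_s\theta\wedge q_2+\theta\wedge\big(dp_2+[A_0\wedge p_2]+[A_1\wedge p_1]+[A_2\wedge p_0]\big).
\]
By \eqref{eq:A0}, \eqref{eq:dtheta} and \eqref{eq:pq}, and because $6-2\delta\leq3-\delta$,
\[
\partial_s\Theta\equiv\theta\wedge dp_2\equiv\sigma\wedge p_2-d(\theta\wedge p_2).
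\]
On the other hand, $\omega\wedge\varpi=0$ means that $\frac i2\,p\wedge\zeta\wedge\bar\zeta+q\wedge\eta=0$. Dividing by $e^{2s}$ and using \eqref{eq:coframe}, we obtain $\sigma\wedge p_2\equiv-2\Theta$. Consequently
\[
\partial_s\Theta+2\Theta=O_{-1}(me^{(3-\delta)s}).
\]
Since $3-\delta>-2$, integration from $s=0$ shows that $\Theta$, and with it $\sigma\wedge p_2$, is $O_{-1}(me^{(3-\delta)s})$. Any test $2$-form on $U$ can be written as $\psi\sigma+\theta\wedge\psi'$, with the $C^1$ norms of $\psi$ and $\psi'$ controlled by its own. Together with \eqref{eq:pq}, this proves
\begin{equation}\label{eq:pweak}
p=O_{-1}(me^{(3-\delta)s}).
\end{equation}

\smallskip\noindent\emph{Step 3: the boundary condition.} In this step only, constants may depend on $i$ and $x$. Let $v$ be a coordinate field $\partial_y$. By \eqref{eq:w}, \eqref{eq:A0} and Lemma \ref{lem:rough}, $\nabla_vw$ is bounded in the frame $e_a$. Differentiating $e_0=\varphi w$ gives
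\[
dz^j(v)\,e_j-(v\varphi/\varphi)\,e_0=\varphi\nabla_vw .
\]
Hence $v$ has bounded Euclidean length and $v\varphi/\varphi$ is bounded. From $u=2|\varphi|^2e^{-2s}$ we then get $du(v)=O(u)$. By Proposition \ref{prop:omega}, $\omega=du\wedge\omega'+u\,\omega''$ with $\omega',\omega''$ smooth on $\overline\Omega$. Therefore $q\to0$ uniformly as $s\to\infty$. Also $p=O_0(e^{-s})$, since $\nu$ has Euclidean length $O(u^{1/2})$. We may thus integrate \eqref{eq:closed} from infinity, in the sense of distributions:
\begin{equation}\label{eq:qint}
q(s)=-\int_s^\infty\big(dp(t)+[A(t)\wedge p(t)]\big)\,dt .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.} For $j\leq0$ we have $A_j=O_1(e^{(4-\delta)s})$ by \eqref{eq:A1}. By \eqref{eq:pweak}, these components contribute $O_{-1}(me^{(7-2\delta)s})$ to $[A\wedge p]$. The component $A_1$ meets only the $p_l$ with $l\leq1$, and $A_2$ only those with $l\leq0$. By \eqref{eq:A0} and \eqref{eq:pq}, their contribution is $O_0(me^{(3-\delta)s})$. As $7-2\delta=-\frac12$, assertion (i) follows from \eqref{eq:qint}.

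Next put $\beta(s)=-\int_s^\infty p(t)\,dt$. This is a continuous $\End E$-valued $1$-form. It is obtained by integrating $\iota_\nu\omega$ along the flow of $\nu$ by means of parallel transport, so it does not depend on the coordinates or the frame. By \eqref{eq:qint},
\[
\omega-\dn\beta=-\int_s^\infty\big[(A(t)-A(s))\wedge p(t)\big]\,dt .
\]
By \eqref{eq:A0} and \eqref{eq:A1}, the difference $A(t)-A(s)$ satisfies the bounds just used for $A(t)$ with an additional factor $m$. So for $|s|\leq\frac12$,
\[
\beta=O_{-1}(m),\qquad\omega-\dn\beta=O_{-1}(m^2).
\]
The same argument applies at any point $x$ with $r(x)\geq R$, with $m_x$ in place of $m$. Take a partition of unity $\psi_k$ near the support of $\xi$, with bounded derivatives and bounded overlap, subordinate to balls of a fixed small radius centered in that support. Then
\[
\int\tr(\omega\wedge\xi)=\sum_k\int\tr(\beta\wedge\psi_k\dn\xi)+\sum_k\int\tr\big((\omega-\dn\beta)\wedge\psi_k\xi\big),
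\]
and (ii) follows.
\end{proof}

\section{Vanishing results}\label{sec:vanishing}

\subsection{The holomorphic part}
The first two lemmas show that in an admissible sequence $\Phi$ is controlled by $F$.

\begin{lemma}\label{lem:max}
For every $x\in\Omega$ one has $|\Phi(x)|\leq C\max\{|\Phi(y)|:r(y)=r(x)+2\}$.
\end{lemma}
\begin{proof}
The form $\Phi$ is a holomorphic section of $\Lambda^{2,0}\otimes T^*\Omega$, a bundle of bounded curvature. Since $H\geq c$ on $\nu^\perp$, we have $i\partial\db r\geq c'\varpi$ with $c'>0$. So for a suitable $C_1$ the function $\phi=\log|\Phi|+C_1r$ is strictly plurisubharmonic wherever $r>0$ and $\Phi\neq0$. At a point where $\phi$ attains a finite maximum on a level set of $r$, we have $d\phi=a\,dr$ for some $a$. The Levi form of $\phi-ar$ is nonpositive on the complex tangent there, which forces $a>0$. Hence $\max_{r=t}\phi$ is nondecreasing in $t>0$. This proves the lemma for $x\notin K$, and by continuity for $x\in\partial K$. For interior points of $K$ in case (B), apply the maximum principle to the functions $\alpha_j$ in \eqref{eq:Phinorm}.
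\end{proof}

\begin{lemma}\label{lem:Phi}
Let $y_i\in\Omega_i$ with $r(y_i)\geq2$, and suppose that \eqref{eq:hyp} holds on $\Omega_i$ with $R=r(y_i)$ and $m=m_i\in(0,m_0]$. If $F_i/m_i\to0$ uniformly on $B(y_i,T)$ for every $T$, then $|\Phi_i(y_i)|/m_i\to0$.
\end{lemma}
\begin{proof}
Use the coordinates and frames based at $y_i$. Along a subsequence the metrics, complex structures and connections, and the forms $\Phi_i/m_i$, converge in $C^\infty_{\rm loc}(U\times(-\frac12,\infty))$. Denote the last limit by $\Phi$. We must show that $\Phi=0$.

The limit connection is flat. In a parallel frame the $f_k$ are smooth functions of $y$ alone, and $\Phi$ is a matrix of holomorphic $2$-forms. With $t=e^{-2s}$, the map $(y,t)\mapsto[f_1+tf_{-1}]$ is a holomorphic local isometry into the ball of negative lines. It is smooth up to $t=0$. It is a local diffeomorphism there too, because $\theta\wedge\sigma\neq0$ and $h(w,w)=-2t$. We may therefore regard $(y,t)$ as smooth coordinates on $\overline\B$ near a boundary point.

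We have $|\Phi|\leq Ct^{\delta/2}$. By \eqref{eq:compare} and \eqref{eq:Phinorm} for the ball, the coefficients of $\Phi$ are $O(t^{(\delta-5)/2})=O(t^{-5/8})$, so they are integrable. Let $a$ be a smooth matrix of $(0,1)$-forms on $\C^2$, supported near the boundary point. Proposition \ref{prop:key}(i) passes to the limit of $\omega_i/m_i$, which is the closed form $\Phi^*-\Phi$. Stokes' theorem on $\{t\geq t_0\}$, with $t_0\to0$, now gives
\[
0=\int_\B\tr\big((\Phi-\Phi^*)\wedge da\big)=\int_\B\tr(\Phi\wedge\db a).
\]
So the extension of $\Phi$ by zero is holomorphic near the boundary point. Hence $\Phi$ vanishes there, and therefore everywhere.
\end{proof}

\subsection{A Liouville theorem on the ball}
Let $b$ be the Busemann function on $\B$ given by $e^{-2b}=(1-|z|^2)/|1-z^1|^2$.

\begin{lemma}\label{lem:liouville}
Let $G$ be a covariantly closed form of Bochner type on $\B$. Suppose that
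\begin{equation}\label{eq:limit}
\Big|\int\tr(G\wedge\xi)\Big|\leq C\int_\B e^{-\delta b(x)}\|\dn\xi\|_{1,x}\,dV(x)
\end{equation}
for every compactly supported $\End E$-valued $(1,1)$-form $\xi$. Then $G=0$.
\end{lemma}
\begin{proof}
The group $\mathrm U(2)$ acts on $\B$ and $E$, preserving all the structure. Let $G'$ be the projection of $G$ onto a finite sum of isotypic components that is closed under conjugation. This is an average of translates of $G$ with a real weight, so $G'$ is again closed and of Bochner type. It suffices to prove that every such $G'$ vanishes.

In the parallel frame of $E$, each entry of $G'$ is a closed, primitive, $\mathrm U(2)$-finite $(1,1)$-form. It equals $\partial\db v$ for a $\mathrm U(2)$-finite function $v$, and $v$ is harmonic for the metric of $\B$ by primitivity. By separation of variables \cite{Fo}, $v$ is a finite sum of terms
\[
{}_2F_1(k,l;k+l+2;|z|^2)\,Y_{k,l}(z),
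\]
where $Y_{k,l}$ is a harmonic polynomial of bidegree $(k,l)$. These terms lie in $C^\infty(\overline\B)+u^2\log u\cdot C^\infty(\overline\B)$, where $u=1-|z|^2$. So $|G'|_{\rm euc}=O(1+|\log u|)$. By Lemma \ref{lem:algebra} and interior estimates,
\[
\|G'\|_{1,x}\leq C'u(x)^\gamma,\qquad\gamma=31/16 .
\]
Since $\gamma>\delta/2$ and $\gamma+\delta/2>2$, the standard estimate \cite[Proposition 1.4.10]{Ru} gives
\[
\int_\B e^{-\delta b}u^\gamma\,dV=\int_\B\frac{u^{\gamma+\delta/2-3}}{|1-z^1|^\delta}\,dV_{\rm euc}<\infty .
\]
Let $\psi_T$ be a radial cutoff function with bounded derivatives, equal to $1$ on $B(0,T)$ and supported in $B(0,T+1)$. Apply \eqref{eq:limit} to $\xi=\psi_TG'$. The right side tends to zero as $T\to\infty$. By \eqref{eq:pairing} and orthogonality, the left side is $|c_0|\int\psi_T|G'|^2\,dV$.
\end{proof}

\subsection{Almost flat connections}
On a simply connected set, the curvature of an almost flat connection is covariantly exact to leading order. For a general fundamental group this remains true, provided that the primitive is allowed to be much larger than the curvature. The reason is the following variant of the \L ojasiewicz gradient inequality, whose proof by curve selection is standard.

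\begin{lemma}\label{lem:curve}
Let $\mathcal P$ be a polynomial map between Euclidean spaces, and let $c^i\to c^\infty$ with $\mathcal P(c^\infty)=0$. There are vectors $v^i\to0$ such that $d\mathcal P(c^i)v^i=\mathcal P(c^i)+o(|\mathcal P(c^i)|)$.
\end{lemma}
\begin{proof}
Fix $\epsilon>0$. It suffices to show that for each $c$ near $c^\infty$ there is a $v$ with $|v|\leq\epsilon$ and $|d\mathcal P(c)v-\mathcal P(c)|\leq\epsilon|\mathcal P(c)|$. If there is no such $v$, separation of convex sets gives a unit covector $\lambda$ with
\[
\lambda(\mathcal P(c))>\epsilon\,|\lambda\circ d\mathcal P(c)|+\epsilon\,|\mathcal P(c)| .
\]
The pairs $(c,\lambda)$ with this property form a semialgebraic set. Suppose its closure contains a point lying over $c^\infty$. By the curve selection lemma \cite[Proposition 8.1.13]{BCR}, there is an analytic arc $(c(t),\lambda(t))$ with $c(0)=c^\infty$ that lies in the set for small $t>0$. Then $\mathcal P(c(t))=t^k\mathcal P_k+O(t^{k+1})$ with $k\geq1$ and $\lambda(0)(\mathcal P_k)\geq\epsilon|\mathcal P_k|>0$. So $\lambda(t)\big(\frac{d}{dt}\mathcal P(c(t))\big)$ has exact order $t^{k-1}$. But it is $O(t^k)$, since $|\lambda\circ d\mathcal P|\leq|\mathcal P|/\epsilon$ along the arc. This is a contradiction.
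\end{proof}

\begin{lemma}\label{lem:primitive}
Suppose that $|F_i|\leq Cm_i$ in an admissible sequence, where $0<m_i\to0$, and fix $T$. Along a subsequence there are $\End E$-valued $1$-forms $a_i$ on $\{r\leq T\}$ such that, in the $C^1$ norm, $a_i=o(1)$ and $\dn a_i=F_i+o(m_i)$.
\end{lemma}
\begin{proof}
We drop the index $i$; all the estimates below hold in every $C^k$ norm. Cover $\{r\leq T+1\}$ by a bounded number of small convex balls $V_j$, with a subordinate partition of unity $\psi_j$ that has bounded derivatives. Along a subsequence the intersection pattern is constant. Let $\mathbf f_j:V_j\times\C^3\to E$ be obtained by radial $\nabla$-parallel transport of an orthonormal frame at the center. Write $\nabla\mathbf f_j=B_j\mathbf f_j$, where $B_j$ is an $\End E$-valued $1$-form. By \eqref{eq:elliptic},
\[
B_j=O(m),\qquad F=\dn B_j+O(m^2).
\]
On $V_j\cap V_k$ the matrix $\mathbf f_j^{-1}\mathbf f_k$ is within $O(m)$ of a bounded constant matrix $c_{jk}$. We may assume that $c=(c_{jk})$ converges. Let $\mathcal P(c)$ have the components $c_{jk}c_{kl}-c_{jl}$, one for each nonempty triple intersection. Then $\mathcal P(c)=O(m)$. Lemma \ref{lem:curve} provides $v=(v_{jk})=o(1)$ with $d\mathcal P(c)v=\mathcal P(c)+o(m)$. Put
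\[
Y_{jk}=\mathbf f_j(c_{jk}-v_{jk})\mathbf f_k^{-1}-1 .
\]
Using $\mathbf f_jc_{jk}\mathbf f_k^{-1}=1+O(m)$, we find that $Y_{jk}=o(1)$ and
\begin{align*}
\nabla Y_{jk}&=B_j(1+Y_{jk})-(1+Y_{jk})B_k=B_j-B_k+o(m),\\
Y_{jk}+Y_{kl}-Y_{jl}&=\mathbf f_j\big(\mathcal P(c)-d\mathcal P(c)v\big)_{jkl}\,\mathbf f_l^{-1}+o(m)=o(m).
\end{align*}
Now let $a=\sum_j\psi_jB_j-\sum_{j,k}\psi_j\,d\psi_k\,Y_{jk}$. Since $\sum\psi_j=1$, the first of these identities gives
\[
\dn a=F-\sum_{j,k}d\psi_j\wedge d\psi_k\,Y_{jk}+o(m).
\]
On $V_l$ we may replace $Y_{jk}$ by $Y_{jl}-Y_{kl}$ with an error $o(m)$. The sum then vanishes, because $\sum d\psi_j=0$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose, after passing to a subsequence, that no $F_i$ vanishes identically. By Lemma \ref{lem:rough}, and because $\delta<4$, the function $e^{\delta r}\min(|\omega_i|,m_0)$ attains a positive maximum at some $x_i\in\Omega_i$. Put $r_i=r(x_i)$ and $m_i=\min(|\omega_i(x_i)|,m_0)$. Then $|\omega_i(x_i)|\geq m_i>0$, and
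\begin{equation}\label{eq:weight}
|\omega_i|\leq m_ie^{-\delta(r-r_i)}\quad\text{wherever the right side is less than }m_0 .
\end{equation}
Along a further subsequence we are in one of three cases. In each of them we show that $\omega_i(x_i)/m_i\to0$, which is a contradiction.

\smallskip\noindent\emph{Case 1: $m_i$ is bounded away from zero.} Then $F_i/m_i\to0$ uniformly. The bound \eqref{eq:weight} holds on $\{r>r_i\}$. So Lemma \ref{lem:Phi} applies, with the constants $e^{-2\delta}m_i$, to any points $y_i$ on the level sets $\{r=r_i+2\}$. By Lemma \ref{lem:max}, $\Phi_i(x_i)/m_i\to0$.

\smallskip\noindent\emph{Case 2: $m_i\to0$ and $r_i\to\infty$.} The injectivity radius at $x_i$ tends to infinity. Along a subsequence, the pointed K\"ahler manifolds $(\Omega_i,x_i)$, together with $E$ and $\nabla$, therefore converge smoothly to $(\B,0)$. The functions $r-r_i$ converge smoothly to a convex function with unit gradient. Its backward gradient flow does not increase distances, so all its gradient lines issue from one point of $\partial\B$. After a rotation, the limit is thus the Busemann function $b$.

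For each $T$, the bound \eqref{eq:weight} holds on $\{r\geq r_i-T\}$ when $i$ is large. By \eqref{eq:elliptic} we may assume that $F_i/m_i$ and $\Phi_i/m_i$ converge smoothly. The limit $G$ of $F_i/m_i$ is closed and of Bochner type. Given a compactly supported $(1,1)$-form $\xi$ on $\B$, transplant it to $\Omega_i$ and apply Proposition \ref{prop:key}(ii) with $R=r_i-T$ and $m=m_ie^{\delta T}$, for a large fixed $T$. Divide by $m_i$ and let $i\to\infty$. The quadratic term disappears, and the limits of $\Phi_i/m_i$ and $\Phi_i^*/m_i$ pair to zero with $\xi$ by type. We obtain \eqref{eq:limit}, with a constant that does not depend on $\xi$. By Lemma \ref{lem:liouville}, $G=0$. Lemma \ref{lem:Phi} with $y_i=x_i$ then gives $\Phi_i(x_i)/m_i\to0$.

\smallskip\noindent\emph{Case 3: $m_i\to0$ and $r_i$ is bounded.} For large $i$ we now have $|\omega_i|\leq Cm_ie^{-\delta r}$ on all of $\Omega_i$. Fix $T\geq3$, and let $a_i$ be given by Lemma \ref{lem:primitive} on $\{r\leq T+3\}$. Let $\psi$ be a cutoff function of $r$ that equals $1$ for $r\leq T$ and $0$ for $r\geq T+1$, with derivatives bounded independently of $T$. Since $\omega_i$ is closed, $\int\tr(\omega_i\wedge\dn(\psi a_i))=0$. By \eqref{eq:pairing} and considerations of type, this reads
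\[
c_0\int\psi\,|F_i|^2\,dV=-\int\tr(\omega_i\wedge\xi_i)+o(m_i^2),\qquad\xi_i=d\psi\wedge a_i .
\]
In the $C^1$ norm we have $\xi_i=o(1)$ and $\dn\xi_i=-d\psi\wedge F_i+o(m_i)$. Proposition \ref{prop:key}(ii) and the volume bound therefore give
\[
\Big|\int\tr(\omega_i\wedge\xi_i)\Big|\leq Cm_i^2e^{(7-2\delta)T}+o(m_i^2),
\]
where $C$ does not depend on $T$. Every subsequence has a further subsequence to which this argument applies, so
\[
\limsup_{i\to\infty}\,m_i^{-2}\int_{\{r\leq T\}}|F_i|^2\,dV\leq Ce^{-T/2}.
\]
Since $T$ is arbitrary, \eqref{eq:elliptic} shows that $F_i/m_i\to0$ uniformly on each set $\{r\leq T\}$. As in Case 1, Lemmas \ref{lem:Phi} and \ref{lem:max} now give $\Phi_i(x_i)/m_i\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
Let $\Omega_0$ be spherical, and let $\Omega_i\to\Omega_0$ be obstruction flat. By Lemma \ref{lem:spherical}, the set $K=\{u_0\geq t\}$ has strictly convex boundary for small $t$. We may take $t$ so small that $u_0$ has no critical points in $\{u_0\leq t\}$. Then $K$ is a deformation retract of $\Omega_i$ for all large $i$. By Lemma \ref{lem:stability}, the sequence $(\Omega_i,K)$ is admissible of type (B). Theorem \ref{thm:main} and Lemma \ref{lem:spherical} show that $\Omega_i$ is spherical for large $i$. This proves openness.

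If spherical domains $\Omega_i$ converge to an obstruction flat domain $\Omega$, then $F_i=0$, and so $F=0$ by Lemma \ref{lem:stability}. This proves closedness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pinching}]
A K\"ahler curvature tensor is determined by its holomorphic sectional curvatures, so the hypothesis gives $|F|\leq C\epsilon_0$. If no $\epsilon_0$ forced $F=0$, there would be an admissible sequence of type (A) in which no $F_i$ vanishes identically, contrary to Theorem \ref{thm:main}. A complete simply connected K\"ahler surface of constant holomorphic sectional curvature $-4$ is biholomorphic to $\B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
In each case we show that $\sup|F|$ is small, so that Theorem \ref{thm:pinching} applies.

(a) Let $f:\Omega\to\B$ be injective and holomorphic, with $f(x)=0$ and $f(\Omega)\supset s\B$. Let $\tilde u$ be the Cheng--Yau solution of $f(\Omega)$. The Schwarz lemma for volume forms \cite{Ya} gives
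\[
s^{-2/3}(s^2-|z|^2)\leq\tilde u\leq1-|z|^2\quad\text{on }s\B .
\]
By Theorem \ref{thm:savin}, $|F(x)|\to0$ as $s\to1$, uniformly in $\Omega$ and $x$.

(b) By Yeung \cite{Ye}, if $s_\Omega\geq s$ then the Cheng--Yau metric has bounded geometry of infinite order, with bounds that depend only on $s$. The interior estimate for $\dn F=0$ then gives $\sup|F|^2\leq C(s)\int_\Omega|F|^2\,dV$. By the formula of Burns and Epstein \cite{BE} (see also \cite{Ma}),
\[
\mu(\partial\Omega)+\chi(\Omega)=\int_\Omega\big(c_2-\tfrac13c_1^2\big).
\]
The right side is a universal positive multiple of $\int_\Omega|F|^2\,dV$.

(c) The squeezing functions of bounded convex domains in $\C^2$ have a universal positive lower bound \cite{NA}, and $\chi(\Omega)=1$. So (c) follows from (b).
\end{proof}

\end{document}
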